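\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsfonts}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gcyl}{g_{\mathrm{cyl}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\bar}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Finiteness for minimal submanifolds with bounded total curvature]{A short proof of diffeomorphism finiteness for minimal submanifolds in $\RR^{n+m}$ with bounded total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding and Zhang proved that complete immersed minimal submanifolds of dimension $n\geq 3$ in $\RR^{n+m}$ with bounded total curvature and bounded volume ratio have finitely many diffeomorphism types. We give a short direct proof. A change of metric shortens the necks and closes up the ends, after which Cheeger's finiteness theorem applies. The volume bound is used only to count connected components.
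\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a classical theorem of Chern and Osserman \cite{CO}, a complete minimal surface in Euclidean space with integrable Gaussian curvature is conformally a closed surface with finitely many punctures. For an immersed minimal submanifold $M^n$ of $\RR^{n+m}$ with second fundamental form $A$, the corresponding scale invariant quantity is the \emph{total curvature}
$$\int_M|A|^n\,d\mu_M.$$
Anderson \cite{An} showed that if $M$ is complete and connected and this integral is finite, then $M$ is again a closed manifold with finitely many punctures.

One may ask whether a bound on such a quantity leaves only finitely many possibilities for $M$. Chodosh, Ketover and Maximo \cite{CKM} proved this for embedded minimal hypersurfaces of dimension at most six, under bounds on the Morse index and on the volume or volume ratio. Related results are due to Buzano and Sharp \cite{BS}, Song \cite{So} and Edelen \cite{Ed}. In arbitrary codimension, Zhou \cite{Zhou} and Zhang \cite{Zhang} recently used Morse theory to bound the Betti numbers and the number of ends by the total curvature. Those bounds do not control the diffeomorphism type, which is the subject of the following theorem of Ding and Zhang \cite[Theorem 1.1]{DZ}.

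\begin{theo}\label{theo.main}
Let $n\geq3$ and $m\geq1$ be integers and let $\Gamma,\Lambda\geq0$. The complete immersed minimal submanifolds $M^n$ of $\RR^{n+m}$ with
$$\int_M|A|^n\,d\mu_M\leq\Gamma\qquad\text{and}\qquad \vol_M(B_R(0))\leq\Lambda R^n\quad\text{for all }R>0$$
fall into at most $N=N(n,m,\Gamma,\Lambda)<\infty$ diffeomorphism types.
\end{theo}

The purpose of this paper is to give a short proof of Theorem \ref{theo.main}. We deduce it from a uniform version of Anderson's compactification, in which no volume bound is assumed.

\begin{theo}\label{theo.metric}
For $n\geq3$, $m\geq1$ and $\Gamma\geq0$ there is $C=C(n,m,\Gamma)$ with the following property. Every complete connected immersed minimal submanifold $M^n$ of $\RR^{n+m}$ with total curvature at most $\Gamma$ is diffeomorphic to the complement of at most $C$ points in a closed connected Riemannian manifold $(\bar M,h)$ with
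\begin{equation}\label{eq.cheeger}
|\sec_h|\leq C,\qquad \diam(\bar M,h)\leq C,\qquad \vol(\bar M,h)\geq C^{-1}.
\end{equation}
\end{theo}

In particular $N$ does not depend on $\Lambda$ when $M$ is connected. This can also be seen by combining Theorem \ref{theo.main} with the bounds on the number of ends in \cite{Zhou,Zhang}.

The proof in \cite{DZ} adapts that of \cite{CKM}: it follows a degenerating sequence through repeated blow-ups, by induction on the total curvature. It uses an asymptotic expansion of the ends and a removable singularity theorem, which rest on work of Allard \cite{Al}, Allard and Almgren \cite{AA} and Simon \cite{Si}. We use none of these, and we work on a single submanifold. We choose a set $P\subset M$ of bounded size such that $|A|\,d(\cdot,P)$ is small. The distances between points of $P$ then locate all the necks at once, and we write down a metric in which every neck is short. Since $M$ is never cut and reglued, there are no gluing maps to compare.

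Several ingredients are borrowed. The division into necks and pieces of bounded geometry goes back to Anderson and Cheeger \cite{AC}; see also \cite{CN}, where the exceptional scales are counted, and \cite{So}. Lemma \ref{lemm.points} is a variant of the standard point picking argument, compare \cite{CS} and \cite[Lemma 2.2]{CKM}. The computation in Lemma \ref{lemm.radial} is Anderson's \cite{An} and also appears in \cite{DZ}. The use of nearly round level sets in Lemma \ref{lemm.neck} is familiar from the study of ends, see \cite{An,KS}. Our contribution is the construction in \S\ref{sec.top}, which replaces the blow-up analysis.

\subsection{Outline of the paper}
\begin{itemize}
\item In \S\ref{sec.pre}, we recall the standard facts that we use and choose the set $P$.
\item In \S\ref{sec.geo}, we construct cylindrical coordinates on a neck, with estimates independent of its length.
\item In \S\ref{sec.top}, we construct $(\bar M,h)$ and prove Theorems \ref{theo.metric} and \ref{theo.main}.
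\end{itemize}

\section{Notation and Preliminaries}\label{sec.pre}

\subsection{Notation and classical facts}
Until the proof of Theorem \ref{theo.main}, $\iota:M^n\to\RR^{n+m}$ is a complete connected minimal immersion with $n\geq3$ and total curvature at most $\Gamma$. Complete manifolds have no boundary. We write $g$ for the induced metric, $d$ for the \emph{intrinsic} distance, $d_p=d(p,\cdot)$, and $B^M_s(p)=\{d_p<s\}$. In Theorem \ref{theo.main}, $\vol_M(B_R(0))$ is the volume of the preimage of the Euclidean ball $B_R(0)$.

The Levi-Civita connection $\nabla$ of $g$ acts componentwise on vector-valued functions and tensors, so that $A=\nabla^2\iota$. The orthogonal projection of $\RR^{n+m}$ onto $T_xM$ is denoted by $\Pi_x$ or by $(\cdot)^T$. In the operator norm, $\|\nabla_v\Pi\|\leq|A||v|$. The Gauss equation gives $|\sec_g|\leq|A|^2$. The letter $C$ denotes positive constants that depend only on $n,m,\Gamma$ and may change from line to line.

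We will use the standard lower volume bound
\begin{equation}\label{eq.vol}
\vol B^M_s(p)\geq\omega_ns^n\qquad\text{for all }p\in M,\ s>0,
\end{equation}
where $\omega_n$ is the volume of the unit ball in $\RR^n$. Indeed, $X=\iota-\iota(p)$ satisfies $\operatorname{div}X^T=n$ and $|X|\leq d_p$. By the divergence theorem and the coarea formula, $v(s)=\vol B^M_s(p)$ satisfies $nv\leq sv'$ almost everywhere, so $v(s)/s^n$ is nondecreasing. In particular $M$ is not compact.

We also use Cheeger's finiteness theorem; see Peters \cite{Pe} for a proof in all dimensions.

\begin{theo}[\cite{Ch,Pe}]\label{theo.cheeger}
For given $n$ and $C$, the closed connected $n$-manifolds that admit a metric satisfying \eqref{eq.cheeger} fall into finitely many diffeomorphism types.
\end{theo}

\subsection{Curvature estimates}
The only elliptic theory we need is the usual interior estimate.

\begin{lemm}\label{lemm.interior}
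There is $C_0=C_0(n,m)\geq1$ such that if $|A|\leq 1/s$ on $B^M_s(x)$, then $|\nabla^jA|\leq C_0s^{-1-j}$ on $B^M_{s/2}(x)$ for $j=1,2$.
\end{lemm}

\begin{proof}
Rescale so that $s=1$. Each $y\in B^M_{1/2}(x)$ has a neighborhood that is the graph of a function $u$ over a disc of definite radius in $T_yM$, with a uniform $C^2$ bound. Each component of $u$ solves the uniformly elliptic equation $g^{ij}(Du)\,\partial_i\partial_ju=0$, whose coefficients are uniformly Lipschitz. The interior Schauder estimates \cite[Chapter 6]{GT} bound $u$ successively in $C^{2,1/2}$, $C^{3,1/2}$ and $C^{4,1/2}$ on smaller discs.
\end{proof}

\begin{lemm}\label{lemm.points}
There is a nonempty set $P\subset M$ of at most $k=k(n,m,\Gamma)$ points such that
\begin{equation}\label{eq.points}
|A|(x)\,d(x,P)\leq\tfrac1{100}\qquad\text{for all }x\in M.
\end{equation}
\end{lemm}

\begin{proof}
Put $\delta=1/100$. Fix $o\in M$ and $R>0$, and let $F_0=\{o\}\cup(M\setminus B^M_R(o))$. Given $F_{j-1}$, consider the compact set
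$$Q_j=\{x\in M:|A|(x)\,d(x,F_{j-1})\geq\delta\}.$$
If it is empty, stop. Otherwise let $p_j$ maximize $|A|$ on $Q_j$, and put
$$F_j=F_{j-1}\cup\{p_j\},\qquad s_j=\frac{\delta}{2|A|(p_j)}.$$
The sets $Q_j$ decrease, so $s_1\leq s_2\leq\cdots$. Since also $d(p_j,F_{j-1})\geq2s_j$, the balls $B^M_{s_j}(p_j)$ are pairwise disjoint.

Let $x\in B^M_{s_j}(p_j)$. If $x\in Q_j$, then $|A|(x)\leq|A|(p_j)$. If not, then $|A|(x)<\delta/s_j$, because $d(x,F_{j-1})\geq s_j$. In both cases $|A|(x)\leq1/s_j$. The gradient bound of Lemma \ref{lemm.interior} now shows that $|A|\geq\delta/(4s_j)$ on the ball of radius $\delta s_j/(4C_0)$ about $p_j$. By \eqref{eq.vol},
$$\int_{B^M_{s_j}(p_j)}|A|^n\,d\mu_M\geq\varepsilon:=\omega_n\Big(\frac{\delta^2}{16C_0}\Big)^n.$$
So the process stops, and $P_R=\{o,p_1,p_2,\dots\}$ has at most $k=1+\lfloor\Gamma/\varepsilon\rfloor$ points. A point of $B^M_{R/2}(o)$ is closer to $o$ than to $M\setminus B^M_R(o)$, hence $|A|\,d(\cdot,P_R)\leq\delta$ on $B^M_{R/2}(o)$.

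List $P_R$ as a $k$-tuple beginning with $o$, allowing repetitions. Let $R\to\infty$ along a sequence for which each entry either converges in $M$ or tends to infinity, and let $P$ be the set of limits. Then $d(x,P_R)\to d(x,P)$ for each $x$, which gives \eqref{eq.points}.
\end{proof}

\section{Geometry of Necks}\label{sec.geo}

From now on $K=100$. In this section we fix $p\in M$ and $0<a<b\leq\infty$ with $b\geq K^5a$, and we assume that
\begin{equation}\label{eq.small}
|A|\,d_p\leq\tfrac1{50}\qquad\text{on }\{2a\leq d_p\leq b/2\}.
\end{equation}
If $b=\infty$, upper bounds involving $b$ are void. Put $X=\iota-\iota(p)$ and $r=|X|$.

\begin{lemm}\label{lemm.radial}
On $\{Ka\leq d_p\leq b/2\}$ we have $\frac9{10}d_p\leq|X^T|\leq r\leq d_p$.
\end{lemm}

\begin{proof}
Only the first inequality needs proof. Let $\gamma:[0,s]\to M$ be a minimizing unit speed geodesic from $p$, with $Ka\leq s\leq b/2$. On $[2a,s]$,
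$$\ang{X,\gamma'}'=1+\ang{X,A(\gamma',\gamma')}\geq\tfrac{49}{50},$$
and $\ang{X,\gamma'}\geq-2a$ at time $2a$. So at $\gamma(s)$ we have $|X^T|\geq\ang{X,\gamma'}\geq\frac{49}{50}s-4a\geq\frac9{10}s$.
\end{proof}

We call the components of
$$\Omega=\{x\in M: d_p(x)<b/2,\ Ka\leq r(x)\leq b/K\}$$
the \emph{necks} of $(p,a,b)$. Lemma \ref{lemm.radial} applies on $\Omega$ because $d_p\geq r$. The function $t=\log r$ maps $\Omega$ into the interval $I=\{\tau\in\RR:Ka\leq e^\tau\leq b/K\}$. Let $\gcyl=g_{\Sph^{n-1}}+dt^2$ be the standard metric of $\Sph^{n-1}\times I\subset\RR^{n+1}$.

The tangent plane might turn a long way along a neck. We therefore project each level set of $t$ to its own plane.

\begin{lemm}[Cylindrical coordinates]\label{lemm.neck}
The set $\Omega$ is closed and has finitely many components. For each component $E$ there is a diffeomorphism $\Phi=(\theta,t):E\to\Sph^{n-1}\times I$ with
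\begin{equation}\label{eq.neck}
C^{-1}r^{-2}g\leq\Phi^*\gcyl\leq Cr^{-2}g,\qquad|\nabla^j\Phi|\leq Cr^{-j}\quad(j=1,2,3).
\end{equation}
\end{lemm}

\begin{proof}
On $\Omega$ we have $d_p\leq\frac{10}9r\leq b/90$, so $\Omega$ is closed and $t:\Omega\to I$ is proper. Also $|\nabla t|=|X^T|/r^2\geq\frac9{10r}$. The flow of $V=\nabla t/|\nabla t|^2$ therefore identifies $\Omega$ with the product of a compact level set and $I$. Thus there are finitely many components, and in a component $E$ the level sets $\Sigma_t$ are closed connected manifolds.

\emph{The tangent plane is almost constant on $\Sigma_t$.} Since $\nabla^2(r^2/2)=g+\ang{A,X}$, the second fundamental form of $\Sigma_t$ in $M$ is the restriction of
$$\frac{g+\ang{A,X}}{|X^T|}\geq\frac{49}{50r}\,g.$$
By the Gauss equation, $\Sigma_t$ has sectional curvature at least $(49^2-1)/(50r)^2\geq1/(2r)^2$. As $\dim\Sigma_t\geq2$, the Bonnet--Myers theorem gives $\diam\Sigma_t\leq2\pi r$. Since $|A|\leq1/(50r)$, it follows that
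\begin{equation}\label{eq.osc}
\|\Pi_x-\Pi_y\|\leq\tfrac{2\pi}{50}<\tfrac15\qquad\text{for all }x,y\in\Sigma_t.
\end{equation}

\emph{Definition of $\Phi$.} Let $c:I\to E$ be an integral curve of $V$ with $c(t)\in\Sigma_t$, and let $e_1,\dots,e_n$ be a parallel orthonormal frame of $TM$ along $c$. Define $L_t:\RR^{n+m}\to\RR^n$ by $L_tw=(\ang{w,e_i(t)})_{i=1}^n$, so that $|L_tw|=|\Pi_{c(t)}w|$.

Let $x\in\Sigma_t$ and $w=v+\xi X$, with $v\in T_x\Sigma_t$ and $\xi\in\RR$. Since $v$ is orthogonal to both $X$ and $X^T$, Lemma \ref{lemm.radial} gives $|\Pi_xw|\geq\frac9{10}|w|$. By \eqref{eq.osc},
\begin{equation}\label{eq.inj}
|L_t(v+\xi X)|\geq\tfrac12|v+\xi X|.
\end{equation}
In particular $r/2\leq|L_tX|\leq r$, and we may define the smooth map
$$\theta=\frac{L_tX}{|L_tX|}:E\to\Sph^{n-1}.$$
For $v\in T_x\Sigma_t$ we have $d\theta(v)=L_t(v+\xi X)/|L_tX|$ for some $\xi\in\RR$, so \eqref{eq.inj} yields
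\begin{equation}\label{eq.lower}
|d\theta(v)|\geq\frac{|v|}{2r}.
\end{equation}
Hence $\theta:\Sigma_t\to\Sph^{n-1}$ is a covering map. It is a diffeomorphism because $\Sph^{n-1}$ is simply connected. As $dt\neq0$, the map $\Phi=(\theta,t)$ is a diffeomorphism too.

\emph{Estimates.} For $x\in E$ we have $r(x)/2\leq d_p\leq2r(x)$ on $B^M_{r(x)/2}(x)$. So \eqref{eq.small} holds on this ball, and Lemma \ref{lemm.interior} gives $|\nabla^jX|\leq Cr^{1-j}$ on $E$ for $0\leq j\leq4$. Consequently $|\nabla^jt|\leq Cr^{-j}$ for $1\leq j\leq3$, and $|\nabla^jV|\leq Cr^{1-j}$ for $0\leq j\leq2$. As vectors in $\RR^{n+m}$, the $e_i$ satisfy $e_i'=A(V,e_i)$. Differentiating this equation twice shows that the first three $t$-derivatives of $L_t$ are bounded by $C$. Since $|L_tX|\geq r/2$, the chain rule gives $|\nabla^j\Phi|\leq Cr^{-j}$ for $j=1,2,3$.

Finally, in the orthogonal splitting $TM=T\Sigma_t\oplus\RR\nabla t$, the bounded linear map $r\,d\Phi$ is block triangular. Its diagonal blocks have inverses of norm at most $2$, by \eqref{eq.lower} and $r|\nabla t|\geq\frac9{10}$. So its inverse is bounded, which completes \eqref{eq.neck}.
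\end{proof}

The \emph{core} of a neck is the closed subset on which $t$ has distance at least $1$ from the finite endpoints of $I$. The one or two remaining components of the neck are its \emph{collars}.

\section{Finiteness of Topology}\label{sec.top}

\begin{proof}[Proof of Theorem \ref{theo.metric}]
Let $P$ be given by Lemma \ref{lemm.points} and put $\rho=d(\cdot,P)$. By \eqref{eq.points} and the compactness of $\{\rho\leq1\}$, the function $|A|$ is bounded. Dilations preserve both \eqref{eq.points} and the total curvature, so we may assume that $|A|\leq\frac12$. Then
\begin{equation}\label{eq.decay}
(1+\rho)|A|\leq1.
\end{equation}

\medskip
\noindent\emph{Step 1: locating the necks.}
Removing the numbers $d(p,q)$, $p,q\in P$, from $(1,\infty)$ leaves at most $k^2$ open intervals. Call such an interval $(a,b)$ a \emph{gap} if $b\geq K^5a$. The unbounded interval is a gap. Let
$$J=[0,\infty)\setminus\bigcup_{\text{gaps }(a,b)}[K^2a,\,b/K^2].$$
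Each of the intervals, whether or not it is a gap, meets $J$ in a set of measure at most $5\log K$ with respect to $ds/s$. Therefore
\begin{equation}\label{eq.scales}
\int_J\frac{ds}{1+s}\leq1+5k^2\log K.
\end{equation}

Fix a gap $(a,b)$. Any two points of $P$ are at distance at most $a$ or at least $b$. Since $b>2a$, the relation $d(p,q)\leq a$ is an equivalence relation on $P$. Choose a representative $p$ of each class. The balls $B^M_{b/2}(p)$ are pairwise disjoint, and
$$d_p-a\leq\rho\leq d_p\qquad\text{on }\{d_p\leq b/2\}.$$
Thus \eqref{eq.points} implies \eqref{eq.small}, and \S\ref{sec.geo} applies to $(p,a,b)$. By Lemma \ref{lemm.radial}, the function $r=|\iota-\iota(p)|$ satisfies
\begin{equation}\label{eq.compare}
\rho/2\leq r\leq2\rho\qquad\text{on }\{Ka\leq d_p\leq b/2\}.
\end{equation}
In particular the necks of $(p,a,b)$ lie in $\{a<\rho<b\}$. Taking all gaps and all representatives, we obtain finitely many pairwise disjoint closed necks. We claim that
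\begin{equation}\label{eq.cover}
\text{every $x\in M$ with $\rho(x)\notin J$ lies in the core of a neck.}
\end{equation}
Indeed, suppose $K^2a\leq\rho(x)\leq b/K^2$ for a gap $(a,b)$, and let $p$ represent the class of a point of $P$ nearest to $x$. Then $Ka\leq d_p(x)\leq\rho(x)+a<b/2$. So \eqref{eq.compare} gives $50Ka\leq r(x)\leq b/(50K)$, which proves the claim.

\medskip
\noindent\emph{Step 2: the metric.}
Let $U\subset M$ be the complement of the cores, an open set. If $W$ is a component of $U$, then $\rho(W)$ is an interval, contained in $J$ by \eqref{eq.cover}. So \eqref{eq.scales} gives $\sup_W(1+\rho)\leq C\inf_W(1+\rho)$. Define a locally constant function $\lambda$ on $U$ by $\lambda|_W=\inf_W(1+\rho)$, and put $g_0=\lambda^{-2}g$. Using \eqref{eq.decay}, we get
\begin{equation}\label{eq.thick}
|\sec_{g_0}|\leq1,\qquad g_0\leq C(1+\rho)^{-2}g\qquad\text{on }U.
\end{equation}

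Identify each neck $E$ with $\Sph^{n-1}\times I$ by Lemma \ref{lemm.neck}. We give it a metric $g_E\leq\gcyl$, equal to $\gcyl$ on the collars, as follows.
\begin{itemize}
\item If $I$ is bounded, choose a smooth $f:I\to(0,1]$ with $f=1$ on the collars and $\int_If\leq3$. Put $g_E=g_{\Sph^{n-1}}+f(t)^2dt^2$. This is a round cylinder of length at most $3$.
\item If $I=[\alpha,\infty)$, put $g_E=\varphi(t-\alpha)^2\gcyl$. Here $\varphi:[0,\infty)\to(0,1]$ is a fixed smooth function with $\varphi(s)=1$ for $s\leq1$ and $\varphi(s)=e^{-s}$ for $s\geq2$. In the coordinate $y=e^{\alpha-t}\theta$, the region $t>\alpha+2$ is the flat punctured ball $0<|y|<e^{-2}$. We add the point $y=0$.
\end{itemize}
In both cases $g_E$ has curvature and diameter bounded in terms of $n$.

Let $\bar M$ be the connected smooth manifold obtained from $M$ by adding these points, and let $\ell$ be their number. By Step 1, every point with $\rho$ sufficiently large lies in an unbounded neck. So $\bar M$ is compact, and $\ell\geq1$ because $M$ is not. Define a smooth metric on $\bar M$ by
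$$h=\begin{cases}
g_0&\text{outside the necks},\\
(1-\chi)g_0+\chi\,\gcyl&\text{on the collars},\\
g_E&\text{on the core of $E$, including its added point if any.}
\end{cases}$$
Here $\chi$ is a fixed cutoff function $[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, evaluated at the distance from $t$ to $\partial I$.

\medskip
\noindent\emph{Step 3: the bounds.}
On a neck, $r$ is comparable to $1+\rho$ by \eqref{eq.compare} and $r\geq1$. On a collar it is therefore comparable to the constant $\lambda$. So \eqref{eq.neck} shows that on a collar the metrics $g_0$, $\gcyl$ and $h$ are uniformly equivalent, and that the first two covariant derivatives of $\chi$ and of $\gcyl=\ang{d\Phi,d\Phi}$ are bounded with respect to $g_0$. The same then holds for $h$, and \eqref{eq.thick} gives $|\sec_h|\leq C$ on the collars. Elsewhere $h$ equals $g_0$ or $g_E$. Hence $|\sec_h|\leq C$ on $\bar M$.

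The same comparisons show that every neck has $h$-diameter at most $C$, and that
$$h\leq C(1+\rho)^{-2}g\qquad\text{on }M.$$
Given $x\in M$, let $\gamma$ be a shortest unit speed $g$-geodesic from $P$ to $x$, so that $\rho(\gamma(s))=s$. The part of $\gamma$ with $s\in J$ has $h$-length at most $C$ by \eqref{eq.scales}. The rest consists of at most $k^2$ arcs. By \eqref{eq.cover} each arc lies in a single neck, so its endpoints are at $h$-distance at most $C$. Thus every point of $\bar M$ is within $h$-distance $C$ of $P$. As $\bar M$ is connected and $P$ has at most $k$ points, $\diam(\bar M,h)\leq C$.

Finally, $\bar M$ contains $\ell\geq1$ disjoint flat balls of radius $e^{-2}$. Together with Bishop's volume comparison theorem, this gives
$$\ell\,\omega_ne^{-2n}\leq\vol(\bar M,h)\leq C.$$
So the volume is bounded below and $\ell\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.main}]
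Suppose first that $M$ is connected. By Theorems \ref{theo.metric} and \ref{theo.cheeger}, $M$ is obtained by removing at most $C$ points from a closed connected manifold belonging to a finite list, which depends only on $n,m,\Gamma$. Any two finite subsets of the same size in a connected $n$-manifold are related by a diffeomorphism. So $M$ has one of at most $N_0=N_0(n,m,\Gamma)$ diffeomorphism types.

In general, each component of $M$ has one of these $N_0$ types. Since $\iota(B^M_{R-|\iota(p)|}(p))\subset B_R(0)$, inequality \eqref{eq.vol} shows that each component contributes at least $\omega_n$ to $\liminf_{R\to\infty}R^{-n}\vol_M(B_R(0))$. Hence $M$ has at most $\Lambda/\omega_n$ components, and we may take $N=(N_0+1)^{\lfloor\Lambda/\omega_n\rfloor}$.
\end{proof}

\end{document}
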